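\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cI{{\mathcal I}}
\newcommand\cO{{\mathcal O}}
\newcommand\cS{{\mathcal S}}
\newcommand\cY{{\mathcal Y}}
\newcommand\CC{{\mathbb C}}
\newcommand\GG{{\mathbb G}}
\newcommand\PP{{\mathbb P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\NS{NS}
\DeclareMathOperator\Cl{Cl}
\DeclareMathOperator\ch{ch}
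\DeclareMathOperator\rk{rk}
\DeclareMathOperator\Sym{Sym}
\let\les\leqslant
\let\ges\geqslant

\begin{document}

\title[Splitting along general sections: the optimal range]
{Vector bundles which split along general sections of an ample vector bundle: the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be an ample, globally generated vector bundle of rank $\nu$ on a complex projective manifold of dimension $n$. We prove that a vector bundle which splits along the zero locus of a very general section of $N$ is a successive extension of line bundles if $\nu\les n-4$ or $(n,\nu)=(4,1),(5,2)$. For every other pair with $\nu<n$ we give a counterexample. The previous bound was $\nu\les(n-1)/3$.

For complete intersections of very ample divisors the statement holds down to surfaces, and the linear sections of quadrics are the only exception.
\end{abstract}

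\maketitle

\section*{Introduction}

A direct sum of line bundles is called a split vector bundle. On a projective space, one plane suffices to detect this property, by a theorem of Horrocks \cite{ho}. On an arbitrary smooth projective variety $X$ of dimension $n$, natural substitutes for linear subspaces are the zero loci $Y_s$ of sections of an ample, globally generated vector bundle $N$, of rank $\nu$ say. Halic \cite[Section 4]{h1} proved that a vector bundle $V$ which splits along a very general $Y_s$ is a successive extension of line bundles, provided that
$$
\nu\les\min\Bigl\{\frac{n-3}{2},\frac{n-1}{3}\Bigr\},
$$
or that $n=4$, $\nu=1$ and $K_X\otimes N^2$ is globally generated. It follows that $V$ splits if
\begin{equation}\tag{H1}
H^1(X,L)=0\quad\text{for all }L\in\Pic(X).
\end{equation}
The factor $1/3$ comes from gluing along triple intersections, and its optimality is left open in \cite{h1}. It reappears in the extension to partially ample subvarieties \cite{h2}. For divisors on varieties satisfying (H1), the criterion is known for all $n\ges4$ by \cite{h3}; see also the earlier work of Bakhtary \cite{ba}.

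We show that the relevant quantity is the \emph{dimension} of $Y_s$, not its codimension. No assumption is made on the cohomology of $X$.

\begin{thmx}\label{A}
Let $X$ be a smooth complex projective variety, and $N$ an ample, globally generated vector bundle on it. Assume one of the following:
\begin{enumerate}
\item[\rm(a)] $n-\nu\ges4$;
\item[\rm(b)] $n-\nu=3$, and $N$ has a direct summand of rank one or two (for instance, $\nu\les2$);
\item[\rm(c)] $n-\nu=2$, $N$ is a direct sum of very ample line bundles, and $(X,N)$ is not a quadric $(Q_n,\cO(1)^{\oplus(n-2)})$.
\end{enumerate}
If $V$ splits along the zero locus of a very general section of $N$, then $V$ is a successive extension of line bundles. In particular, $V$ splits if {\rm(H1)} holds.
\end{thmx}

Case (c) extends Horrocks' restriction to planes to the very general surface sections of any projective manifold other than a quadric. Cases (a) and (b) cover every $N$ in the range
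\begin{equation}\label{range}\tag{$*$}
\nu\les n-4,\qquad\text{or}\qquad (n,\nu)\in\{(4,1),(5,2)\},
\end{equation}
and this range is \emph{optimal}.

\begin{thmx}\label{B}
Let $1\les\nu<n$ be integers which do not satisfy \eqref{range}. There are a smooth projective $n$-fold $X$ satisfying {\rm(H1)}, an ample, globally generated $N$ of rank $\nu$, and a vector bundle $V$ which splits along the general $Y_s$ but is not a successive extension of line bundles.

For $\nu=n-3\ges3$, one can take $\Pic(X)\cong\ZZ$, and $V$ of rank two and trivial along the general $Y_s$.
\end{thmx}

In the situations of Theorem \ref{A} we also find the exact condition under which the splitting along a general $Y_s$ always implies the global splitting (Theorem \ref{thm:split}). In \cite{h1}, the semi-simplicity of the algebra ${\rm End}(V_{Y_s})$ is proposed as an alternative to (H1). Example \ref{ex:ss} shows that it is not sufficient. The polystability of $V_{Y_s}$ is sufficient.

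A few words about the method and its origins. For large $\nu$, two general zero loci are disjoint, so there is nothing to glue. As in the proof of the Grauert--M\"ulich theorem \cite[Chapter 3]{hl}, we consider the relative Harder--Narasimhan filtration on the incidence variety. We show that its failure to descend to $X$ is bounded in terms of a class $\alpha\in H^4(X,\QQ)$ which vanishes on $Y_s$, and is therefore controlled by the Lefschetz theorem. The resulting inequality is an analogue of the one of Elencwajg and Forster \cite{ef} between $c_2$ and the generic splitting type on $\PP^n$. The use of Bogomolov's inequality on the total space of a pencil is borrowed from Langer \cite{lan}. Yu \cite{yu} recently obtained a second Chern class criterion on toric varieties; his proof uses the equality case of Bogomolov's inequality together with a depth argument, as does our Lemma \ref{lm:flat}. The three-dimensional counterexamples are built from spinor bundles, by cutting a cone of the type studied by Kempf \cite{ke}.


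\section{The setting and the plan of the proof}\label{sct:setup}

\begin{notation}
We work over $\CC$. The variety $X$ is smooth, connected and projective, of dimension $n$. The vector bundles $V$ and $N$ have ranks $r$ and $\nu\ges1$, and $N$ is ample. Until Section \ref{sct:sharp} we assume $k:=n-\nu\ges2$.

Let $W\subset\Gamma(X,N)$ be a subspace which generates $N$. In the theorems $W=\Gamma(X,N)$, but subspaces occur in the proofs. Let $S$ be the projective space of lines in $W$, put $\sigma:=\dim S$, and consider
$$
S\xleftarrow{\ \pi\ }\cY:=\{(s,x)\in S\times X\mid s(x)=0\}\xrightarrow{\ q\ }X,
\qquad h:=\pi^*c_1(\cO_S(1)).
$$
The morphism $q$ is a projective bundle, with positive dimensional fibres because $N$ is ample. Thus $\cY$ is smooth, of dimension $\sigma+k$, and $\Pic(\cY)=\Pic(X)\oplus\ZZ h$. Since $\cY$ is the zero locus of a section of $\cO_S(1)\boxtimes N$, we have
\begin{equation}\label{eq:push}
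q_*(h^\sigma)=c_\nu(N),\qquad q_*(h^{\sigma-1})=c_{\nu-1}(N).
\end{equation}
We often omit the pull-back of classes from the notation. Semistability is meant in the sense of slopes. For a torsion free sheaf $G$ we put
$$\Delta(G):=c_1(G)^2/\rk(G)-2\ch_2(G).$$
\end{notation}

We use the following known results. In each of them, $M$ is a smooth connected projective variety of dimension $m\ges2$, and $\omega$ is an ample class.

\begin{enumerate}
\item[(L)] \emph{Lefschetz--Sommese} \cite[Theorem 7.1.1]{laz}. Let $Z\subset M$ be a smooth zero locus, of the expected dimension $d\ges1$, of a section of an ample vector bundle. Then $H^i(M,\ZZ)\to H^i(Z,\ZZ)$ is bijective for $i<d$ and injective for $i=d$. Consequently $\Pic(M)\to\Pic(Z)$ is bijective for $d\ges3$, is injective for $d=2$, and has countable kernel for $d=1$.

\item[(B)] \emph{Bogomolov} \cite[Theorem 7.3.1]{hl}. An $\omega$-semistable torsion free sheaf satisfies $\Delta(G)\,\omega^{m-2}\ges0$. On a surface, semistability with respect to a non-zero nef class suffices \cite[Theorem 5.1]{gkp}.

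\item[(F)] \emph{Flatness} \cite[Theorem 2]{si}, \cite{uy}. An $\omega$-semistable reflexive sheaf with $c_1\,\omega^{m-1}=\ch_2\,\omega^{m-2}=0$ is a successive extension of unitary flat vector bundles. Such extensions are precisely the \emph{numerically flat} bundles, that is, the nef bundles with nef dual \cite[Theorem 1.18]{dps}.
\end{enumerate}
Recall also that torsion free and reflexive sheaves remain so on a general member of a base point free linear system \cite[Section 1.1]{hl}.

\begin{definition}\label{def:gen}
We say that $V$ \emph{splits along the general section} if $V_{Y_s}$ splits for all $s$ in a dense open subset $S^\circ\subset S$.
\end{definition}

This is equivalent to the splitting along a very general section, and to the splitting along the geometric generic fibre of $\pi$. After shrinking $S^\circ$, the morphism $\pi$ is smooth over $S^\circ$, and there is a connected finite \'etale cover $S'\to S^\circ$ such that $q^*V$ splits on $\cY\times_SS'$. These facts follow by base change and spreading out; see \cite[Sections 1 and 4]{h1}. Until the end of Section \ref{sct:surf} we assume that $V$ splits along the general section.

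Consider the condition
\begin{equation}\tag{E}
V_{Y_s}\cong\bigoplus_{i=1}^rL_i(s)_{Y_s},\quad\text{with }L_i(s)\in\Pic(X),\text{ for general }s.
\end{equation}
It is automatic for $k\ges3$, by (L). Assume that it holds. The first Chern classes of the summands are flat sections over $S'$, so the classes $\lambda_i:=c_1(L_i(s))\in H^2(X,\QQ)$ do not depend on $s$, up to order. The central object of the proof is
$$
\alpha:=2\ch_2(V)-\sum_{i=1}^r\lambda_i^2\in H^4(X,\QQ).
$$
It restricts to zero on $Y_s$. In particular,
\begin{equation}\label{eq:alpha0}
\alpha\cdot c_\nu(N)=0.
\end{equation}

A real ample class $H$ defines the linear form $\gamma_H(\delta):=\delta\cdot H^{k-1}c_\nu(N)$ on $\NS(X)_\RR$. The map $H\mapsto\gamma_H$ is \emph{open}. Indeed, its differential is a multiple of the form $(\delta,\delta')\mapsto\delta\delta'H^{k-2}[Y_s]$. This form is non-degenerate on the subspace $\NS(X)_\RR\subset\NS(Y_s)_\RR$, which contains $H$, by the Hodge index theorem.

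\begin{definition}\label{def:adapted}
A very ample $H$ is \emph{separating} if $\gamma_H(\lambda_i)\neq\gamma_H(\lambda_{i'})$ whenever $\lambda_i\ne\lambda_{i'}$. By openness, the separating classes span a dense set of rays in the ample cone.

Given such an $H$, let $\mu_1,\dots,\mu_p$ be the distinct classes among the $\lambda_i$, numbered so that $\gamma_H(\mu_1)>\dots>\gamma_H(\mu_p)$. Let $E_j(s)$ be the direct sum of the $L_i(s)$ of class $\mu_j$, and $r_j$ its rank. A filtration $0=F_0\subset\dots\subset F_p=V$, with torsion free quotients $G_j:=F_j/F_{j-1}$, is \emph{adapted} to $H$ if it restricts, on the general $Y_s$, to the Harder--Narasimhan filtration
$$
(E_1(s)\oplus\dots\oplus E_j(s))_{Y_s},\qquad j=0,\dots,p.
$$
\end{definition}

\noindent{\bf Strategy}\quad We will deduce Theorem \ref{A} from the following more precise property:
\begin{enumerate}
\item[(P)] Condition (E) holds, and for every separating $H$ there is an adapted filtration with $G_j\cong E_j(s)$, for all $j$ and general $s$.
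\end{enumerate}
The filtration is constructed in Section \ref{sct:descent}. Its quotients are then identified by means of the next two lemmas.

\begin{lemma}\label{lm:flat}
Let $0=F_0\subset\dots\subset F_p=E$ be a filtration of a vector bundle on $M$, with torsion free, $\omega$-semistable quotients $G_j$. Assume that $\sum_j\Delta(G_j)\,\omega^{m-2}=0$, and that there are line bundles $B_j$ such that $c_1(G_j\otimes B_j^{-1})$ is numerically trivial. Then each $G_j\otimes B_j^{-1}$ is a numerically flat vector bundle.
\end{lemma}

\begin{proof}
We have $\Delta(G_j)\,\omega^{m-2}\ges\Delta(G_j^{\vee\vee})\,\omega^{m-2}\ges0$ by (B), so all these numbers vanish. Hence $G_j=G_j^{\vee\vee}$ outside a subset of codimension at least three, and $G_j^{\vee\vee}\otimes B_j^{-1}$ is a numerically flat vector bundle by (F).

It remains to see that $G_j$ is reflexive. Assume inductively that $F_{j-1}$ is locally free. Then $E/F_{j-1}$ has projective dimension at most one and is locally free in codimension two. So it satisfies Serre's condition $S_2$, and is reflexive. Its saturated subsheaf $G_j$ is reflexive too. Thus $G_j$ and $F_j$ are locally free.
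\end{proof}

\begin{lemma}\label{lm:lift}
Let $Y=Y_s$ be smooth of dimension $k$. Two numerically flat vector bundles $G,G'$ on $X$ which are isomorphic along $Y$ are isomorphic.
\end{lemma}

\begin{proof}
Let $E$ be a unitary flat bundle and $1\les a\les\nu$. As in the proof of Le Potier's theorem \cite[Section 7.3]{laz}, Serre duality and Bott's formula on the bundle $\PP(N)$ of rank one quotients give
$$
H^a\bigl(X,\textstyle\bigwedge^aN^\vee\otimes E\bigr)^\vee\cong
H^{n-a}\bigl(\PP(N),\Omega_{\PP(N)}^{n+a-1}(a)\otimes E^\vee\bigr).
$$
This vanishes by the Akizuki--Nakano theorem, which allows unitary flat coefficients, because $2n-1>\dim\PP(N)$. The vanishing extends to all numerically flat $E$, and the Koszul resolution yields $H^1(X,\cI_Y\otimes E)=0$.

Taking $E=G^\vee\otimes G'$, we extend the given isomorphism to a homomorphism $G\to G'$. Its determinant is a non-zero section of a numerically trivial line bundle, so it vanishes nowhere.
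\end{proof}


\section{Descent of the Harder--Narasimhan filtration and an inequality for $\alpha$}\label{sct:descent}

\begin{proposition}\label{prop:ineq}
Assume {\rm(E)}. Then, for every ample class $H$,
$$
\alpha\cdot c_{\nu-1}(N)\cdot H^{k-1}\les0.
$$
If equality holds and $H$ is separating, then $V$ has a filtration adapted to $H$.
\end{proposition}

\begin{proof}
By density, we may assume that $H$ is separating. Over a dense open subset of $S$, the bundle $q^*V$ has a relative Harder--Narasimhan filtration \cite[Theorem 2.3.2]{hl}. We extend it to a filtration $0=\cF_0\subset\dots\subset\cF_p=q^*V$ on $\cY$, with torsion free quotients $\cG_j$. Thus $\cG_j$ restricts to $E_j(s)_{Y_s}$ for general $s$. Write
$$
\det\cF_j=q^*A_j\otimes\cO(a_jh),\qquad A_j\in\Pic(X),\quad a_j\in\ZZ .
$$
Then $a_0=a_p=0$, and $c_1(A_j)=r_1\mu_1+\dots+r_j\mu_j$ by restriction to $Y_s$. The Pl\"ucker homomorphism
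\begin{equation}\label{eq:pl}
\det\cF_j\longrightarrow q^*\textstyle\bigwedge^{\rk\cF_j}V
\end{equation}
is non-zero on a general fibre of $q$, where its target is trivial. Therefore $a_j\les0$.

Put $f_j:=a_j-a_{j-1}$, so that $c_1(\cG_j)=r_j\mu_j+f_jh$. The additivity of $\ch_2$ gives
\begin{equation}\label{eq:Delta}
\sum_j\Delta(\cG_j)=-\alpha+2h\sum_jf_j\mu_j+h^2\sum_j f_j^2/r_j.
\end{equation}
Let $T\subset\cY$ be the intersection of the preimage of a general line in $S$ with the preimages of $k-1$ general members of $|H|$. By Bertini's theorem, $T$ is a smooth irreducible surface, of class $h^{\sigma-1}H^{k-1}$, fibred over the line. The sheaf $\cG_j|_T$ is torsion free. On the general fibre it is a direct sum of line bundles of equal degree, so it is semistable with respect to the nef class of a fibre. By (B), $\Delta(\cG_j)\cdot[T]\ges0$.

Now we evaluate \eqref{eq:Delta} on $T$, use \eqref{eq:push}, and sum by parts:
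$$
\alpha\cdot c_{\nu-1}(N)\cdot H^{k-1}\les2\sum_{j=1}^pf_j\gamma_H(\mu_j)
=2\sum_{j=1}^{p-1}a_j\bigl(\gamma_H(\mu_j)-\gamma_H(\mu_{j+1})\bigr)\les0.
$$
In the case of equality, all the $a_j$ vanish. Since $q_*\cO_\cY=\cO_X$, the homomorphisms \eqref{eq:pl} are then pulled back from $X$. Hence $\cF_j$ agrees generically with $q^*F_j$, for a saturated subsheaf $F_j\subset V$. Both are saturated in $q^*V$, so $\cF_j=q^*F_j$.
\end{proof}

\begin{proposition}\label{prop:zero}
If {\rm(E)} holds and $\alpha=0$, then {\rm(P)} holds.
\end{proposition}

\begin{proof}
Let $H$ be separating, and take the adapted filtration of Proposition \ref{prop:ineq}. For rational $\varepsilon>0$, the class $\omega:=h+\varepsilon H$ is ample on $\cY$. As a linear form on $\NS(X)_\RR$,
$$
q_*(\omega^{\sigma+k-1})=\binom{\sigma+k-1}{k-1}\varepsilon^{k-1}\bigl(\gamma_H+O(\varepsilon)\bigr).
$$
By openness, we can fix $\varepsilon$ so small that this is a positive multiple of $\gamma_{H'}$, for some real ample class $H'$.

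We claim that $q^*G_j$ is $\omega$-semistable. For a subsheaf $\cF\subset q^*G_j$ of rank $u$, write
$$c_1(\cF)-u\mu_j=e+fh,\qquad e\in\NS(X)_\QQ.$$
Restricting to a general fibre of $q$, we find $f\les0$. On a general $Y_s$, the line bundle $\det\cF$ maps non-trivially to $\bigwedge^uE_j(s)$, which is a sum of line bundles of class $u\mu_j$. Therefore $\gamma_{H'}(e)\les0$. It follows that $(e+fh)\,\omega^{\sigma+k-1}\les0$, as claimed.

Since $\sum_j\Delta(q^*G_j)=-\alpha=0$, Lemma \ref{lm:flat} applies on $\cY$, with $B_j$ any summand of $E_j(s)$. Local freeness and nefness descend along $q$, so $G_j\otimes B_j^{-1}$ is numerically flat on $X$. So is $E_j(s)\otimes B_j^{-1}$, and the two bundles agree along $Y_s$. Lemma \ref{lm:lift} gives $G_j\cong E_j(s)$.
\end{proof}


\section{The $1^{\rm st}$ criterion: zero loci of dimension at least three}\label{sct:three}

On a threefold, the Lefschetz theorem says nothing about $\alpha$. We gain the missing dimension by passing to a pencil.

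\begin{lemma}\label{lm:pencil}
If $k=3$ and $\nu\les2$, then $\alpha=0$.
\end{lemma}

\begin{proof}
Take a general line $\PP^1\subset S$. Then $D:=\pi^{-1}(\PP^1)$ is a smooth fourfold, the zero locus of a section of the ample bundle $\cO(1)\boxtimes N$ on $\PP^1\times X$. By (L),
\begin{equation}\label{eq:D}
\Pic(D)=\Pic(X)\oplus\ZZ h,\qquad H^4(\PP^1\times X,\QQ)\hookrightarrow H^4(D,\QQ).
\end{equation}
The base locus $C\subset X$ of the pencil is the zero locus of a general section of $N^{\oplus2}$. It is smooth and connected, of dimension $3-\nu\ges1$, and $\PP^1\times C\subset D$.

For general $s\in\PP^1$, the $L_i(s)_C$ are direct summands of the fixed bundle $V_C$. They take finitely many values, by the Krull--Schmidt theorem. As $\Pic(X)\to\Pic(C)$ has countable kernel, there are $L_1,\dots,L_r\in\Pic(X)$ such that $V$ and $\bigoplus L_i$ are isomorphic on uncountably many fibres of $D\to\PP^1$. By generic base change, one of these isomorphisms extends over the preimage of a dense open subset $U\subset\PP^1$.

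Fix an ample class $H$ and put $\theta:=c_\nu(N)H^{2-\nu}$. This class has positive degree on every surface in $X$, by the positivity of the Chern classes of ample bundles \cite[Chapter 8]{laz}. We number the $L_i$ so that $d_i:=\lambda_i\cdot\theta\cdot c_\nu(N)$ is non-increasing.

Let $\cF_i\subset V_D$ be the saturated subsheaf which equals $L_1\oplus\dots\oplus L_i$ over $U$. By \eqref{eq:D},
$$\det\cF_i=L_1\otimes\dots\otimes L_i\otimes\cO(a_ih),\qquad a_0=a_r=0.$$
The Pl\"ucker homomorphism of $\cF_i$ vanishes nowhere over $U$. Restricting it to $\PP^1\times\{x\}$, with $x\in C$, gives $a_i\les0$. With $f_i:=a_i-a_{i-1}$, we have
$$\cF_i/\cF_{i-1}\cong L_i\otimes\cO(f_ih)\otimes\cI_{Z_i},$$
where $Z_i\subset D$ has dimension at most two and lies in finitely many fibres. Denoting by $[Z_i]$ its two-dimensional cycle, we obtain
\begin{equation}\label{eq:aD}
\tfrac12\,\alpha|_D=h\sum_if_i\lambda_i-\sum_i[Z_i].
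\end{equation}
We multiply by $\theta$. Since $\alpha\cdot\theta=0$ by \eqref{eq:alpha0},
$$
\sum_i[Z_i]\cdot\theta=\sum_if_id_i=\sum_{i<r}a_i(d_i-d_{i+1})\les0.
$$
The fibres of $D\to\PP^1$ are embedded in $X$, so the positivity of $\theta$ forces $[Z_i]=0$ for all $i$. By \eqref{eq:D} and \eqref{eq:aD}, the equality $\frac12\alpha=h\sum f_i\lambda_i$ now holds on $\PP^1\times X$. Restricting it to $\{s\}\times X$ gives $\alpha=0$.
\end{proof}

\begin{theorem}\label{thm:ab}
Property {\rm(P)} holds in the cases {\rm(a)} and {\rm(b)} of Theorem \ref{A}.
\end{theorem}

\begin{proof}
Condition (E) is automatic, so by Proposition \ref{prop:zero} it suffices to show that $\alpha=0$. In case (a) this follows from (L).

In case (b), write $N=N'\oplus N''$ with $\rk N'\in\{1,2\}$. Let $X'$ be the zero locus of a general section of $N''$, with $X'=X$ if $N''=0$. We apply Lemma \ref{lm:pencil} to $X'$, $N'$ and the image of $\Gamma(X,N')$, and find $\alpha|_{X'}=0$. Since $\dim X'\ges4$, we conclude by (L).
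\end{proof}


\section{The $2^{\rm nd}$ criterion: complete intersection surfaces}\label{sct:surf}

A surface $Y_s$ may carry many line bundles which do not come from $X$. We show first that, except on a quadric, they never occur as summands of $V_{Y_s}$.

\begin{lemma}\label{lm:NL}
Assume that $n=3$, $\nu=1$, that $W$ defines an embedding of $X$, and that $(X,N)\not\cong(Q_3,\cO(1))$. Then {\rm(E)} holds.
\end{lemma}

\begin{proof}
Let $Y=Y_s$ be general. By the classical Lefschetz theorem, $H^2(X,\ZZ)\to H^2(Y,\ZZ)$ is injective with torsion free cokernel, and $\Pic^0(X)\cong\Pic^0(Y)$. Hence a line bundle on $Y$ extends to $X$ as soon as its first Chern class comes from $H^2(X,\QQ)$.

Let $\ell_1,\dots,\ell_r$ be the summands of $q^*V$ on $\cY\times_SS'$. We write $\ell_i(u)$ for their restrictions to the fibre over $u\in S'$, and we fix $u_0$ over $s$. By semi-continuity, one of the following two cases occurs.

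\smallskip\noindent\emph{Case 1: non-isomorphic summands $\ell_i(u_0)$ remain non-isomorphic on a general hyperplane section $C\subset Y$.}
Take a general pencil through $s$. It is a Lefschetz pencil, and its base locus is such a curve $C$. Let $U$ be its intersection with $S^\circ$, and $U'$ the component through $u_0$ of the preimage of $U$ in $S'$.

For $u\in U'$, the line bundle $\ell_i(u)_C$ is a summand of $V_C$. It takes finitely many values, so it is independent of $u$. If $u$ lies over $s$, then $\ell_i(u)$ is a summand of $V_Y$ with the same restriction to $C$ as $\ell_i(u_0)$, hence $\ell_i(u)\cong\ell_i(u_0)$. Thus $c_1(\ell_i(u_0))$ is invariant under the monodromy of the pencil. The invariant classes are those coming from $H^2(X,\QQ)$ \cite[Chapters 2--3]{vo}, so we are done.

\smallskip\noindent\emph{Case 2: some non-trivial $\ell\in\Pic(Y)$ is trivial on the general hyperplane section.}
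Take a Lefschetz pencil of hyperplane sections of $Y$, with total space $\tilde Y\to\PP^1$. Suppose that all its members are irreducible. Then the pull-back of $\ell$ to $\tilde Y$ is a multiple of the fibre. It has degree zero on the exceptional curves, so it is trivial, a contradiction.

Hence some member is reducible, with a single node: it has the form $C_1+C_2$ with $C_1C_2=1$. The surfaces with such a section are classical, cf.\ \cite{vdv}; here is the argument. We have $C_i^2=\deg C_i-1\ges0$, and $C_1^2\,C_2^2\les1$ by the Hodge index theorem. If $C_1^2=C_2^2=1$, then $C_1\equiv C_2$ is an ample smooth conic of self-intersection one, and $Y\cong\PP^2$. Otherwise one of the $C_i$ is a line of self-intersection zero, and $Y$ is a $\PP^1$-bundle whose fibres are lines.

The classes $N_Y$ and $K_Y$ come from $X$, so we are done if they span $\NS(Y)_\QQ$. If they do not, then $Y$ is a $\PP^1$-bundle with $K_Y\equiv-2N_Y$. This implies $K_Y^2=8$, so $N^3=N_Y^2=2$ and $X$ is a quadric, which was excluded.
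\end{proof}

\begin{theorem}\label{thm:c}
Property {\rm(P)} holds in the case {\rm(c)} of Theorem \ref{A}.
\end{theorem}

\begin{proof}
Write $N=N_1\oplus\dots\oplus N_\nu$, and let $s=(s_1,\dots,s_\nu)$ be general. Let $X_i$ be the smooth threefold defined by all the components of $s$ except $s_i$. Then $\Pic(X)\cong\Pic(X_i)$, and $V$ splits along the general member of the very ample system cut on $X_i$ by $|N_i|$.

\smallskip\noindent\emph{Step 1: condition {\rm(E)}.}
Suppose that $(X_i,N_i)\cong(Q_3,\cO(1))$ for every $i$. Then all the $N_i$ equal the ample generator of $\Pic(X)\cong\ZZ$, and $N_1^n=2$. This is the excluded case. So Lemma \ref{lm:NL} applies to some $X_i$, and gives (E).

\smallskip\noindent\emph{Step 2: the filtration.}
By Proposition \ref{prop:ineq}, applied to $X_i$, the \emph{linear} function $H\mapsto\alpha\cdot[X_i]\cdot H$ is non-positive on the ample cone of $X$. By \eqref{eq:alpha0} it vanishes at the interior point $N_i$, so it is identically zero. Since $c_{\nu-1}(N)=\sum_i[X_i]$, we deduce that $\alpha\cdot c_{\nu-1}(N)\cdot H=0$ for all $H$. Proposition \ref{prop:ineq}, now applied to $X$, yields an adapted filtration for every separating $H$.

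\smallskip\noindent\emph{Step 3: the quotients.}
Take $s$ general with respect to this filtration, and let
$$Y_s=Z_2\subset Z_3\subset\dots\subset Z_n=X,\qquad Z_m:=\{s_1=\dots=s_{n-m}=0\}.$$
On each $Z_m$ we obtain a filtration of $V$ with torsion free quotients $G_j|_{Z_m}$. We prove by induction on $m$ that $G_j|_{Z_m}\cong E_j(s)|_{Z_m}$. For $m=2$ this holds by definition.

Assume it for $Z_{m-1}$, which is a divisor of the ample class $\omega:=c_1(N_{n-m+1})$ in $Z_m$. The restriction of $G_j|_{Z_m}$ to this divisor is an $\omega$-semistable vector bundle with $\Delta=0$. Hence $G_j|_{Z_m}$ is $\omega$-semistable, and $\Delta(G_j|_{Z_m})\,\omega^{m-2}=0$. Lemmas \ref{lm:flat} and \ref{lm:lift}, applied on $Z_m$, complete the induction.
\end{proof}

Theorems \ref{thm:ab} and \ref{thm:c} together prove Theorem \ref{A}.


\section{From successive extensions to direct sums}\label{sct:split}

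For $L\in\Pic(X)$, we consider the vector space
$$
K(L):=\{e\in H^1(X,L)\mid e|_{Y_s}=0\text{ for general }s\}.
$$

\begin{theorem}\label{thm:split}
Let $(X,N)$ be as in Theorem \ref{A}.
\begin{enumerate}
\item[\rm(i)] The implication $[\,V$ splits along the general section $\Rightarrow V$ splits$\,]$ holds for all $V$ if and only if $K(L)=0$ for all $L\in\Pic(X)$.
\item[\rm(ii)] Suppose that, for general $s$, the bundle $V_{Y_s}$ is a direct sum of line bundles of equal degree with respect to an ample class $H_0$ on $X$. Then $V$ splits. In particular, $V$ is trivial if it is so along the general section.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V$ split along the general section. Take a filtration as in (P), and denote by $L_1,\dots,L_r$ the summands of its quotients. If $F_{j-1}\cong G_1\oplus\dots\oplus G_{j-1}$, the class of the extension
$$0\to F_{j-1}\to F_j\to G_j\to0$$
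has components in groups $H^1(X,L_a\otimes L_b^{-1})$ with $\lambda_a\neq\lambda_b$. The extension is trivial along the general $Y_s$, because the filtration is adapted. By induction on $j$, we see that
\begin{equation}\label{eq:K}
V\text{ splits if }K(L_a\otimes L_b^{-1})=0\text{ whenever }\lambda_a\ne\lambda_b.
\end{equation}
Note also that each $e\in K(L)$ defines an extension $0\to L\to V_e\to\cO_X\to0$ which is trivial along the general $Y_s$.

(i) The sufficiency follows from \eqref{eq:K}. Conversely, let $e\in K(L)$ and suppose that the bundle $V_e$ splits. The Krull--Schmidt theorem on $Y_s$ and (L) give $V_e\cong L\oplus\cO_X$. Then $h^0(V_e)=h^0(L)+1$, so the section $1$ lifts to $V_e$, and $e=0$.

(ii) Let $L=L_a\otimes L_b^{-1}$ with $\lambda_a\neq\lambda_b$, and let $e\in K(L)$. We have $\gamma_{H_0}(L)=0$, so by openness there is a very ample $H$ with $\gamma_H(L)<0$. Property (P), for $V_e$ and $H$, provides a sub-bundle $\cO_X\subset V_e$. It is not contained in $L$, which has no sections on $Y_s$. So it splits the extension, and $e=0$. We conclude by \eqref{eq:K}. The last assertion follows from the injectivity of $\Pic(X)\to\Pic(Y_s)$.
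\end{proof}

\begin{example}\label{ex:ss}
Let $X=\PP^1\times\PP^m$ with $m\ges2$, which does not satisfy (H1), and let $N=\cO(d,1)$ with $d\ges1$. \emph{The general divisor in $|N|$ detects the splitting of all vector bundles if and only if $d<m$.}

Indeed, write $s=\sum_{i=0}^dx^iy^{d-i}z_i$, with linear forms $z_i$ on $\PP^m$. The kernel of the restriction of $H^1(X,L)$ to $Y_s$ is $s\cdot H^1(X,L\otimes N^{-1})$. The group $H^1(X,L)$ is non-zero only for $L=\cO(-a,b)$ with $a\ges2$, $b\ges0$. It is then an irreducible ${\rm SL}_2\times{\rm SL}_{m+1}$-module, and $K(L)$ is a submodule. If $d<m$, the ideal $(z_0,\dots,z_d)$ is proper in every degree, so the multiplication by $s$ is not surjective, and $K(L)=0$. If $d\ges m$ and $L=\cO(-2,1)$, its image is the span of the $z_i$, so $K(L)=H^1(X,L)\neq0$.

Now take $d=m$, $L=\cO(-2,1)$ and $e\neq0$. The kernel of $\cO_{\PP^1}^{\oplus(m+1)}\to\cO_{\PP^1}(m)$ is $\cO_{\PP^1}(-1)^{\oplus m}$. Hence the general $Y_s$ is isomorphic to $\PP^1\times\PP^{m-1}$, and $\cO_X(0,1)$ restricts to $\cO(1,1)$. Therefore
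$$(V_e)_{Y_s}\cong\cO(-1,1)\oplus\cO,$$
whose endomorphism algebra is $\CC\times\CC$. Yet $V_e$ does not split. For $m\ges4$ this lies in the range considered in \cite[Section 4]{h1}, so the semi-simplicity condition (SS) stated there does not imply the splitting. Theorem \ref{thm:split}(ii) is a substitute for it.
\end{example}


\section{Can the bound on the rank be improved?}\label{sct:sharp}

We prove Theorem \ref{B}. Under (H1) a successive extension of line bundles splits, so it is enough to find a non-split $V$. The pairs outside \eqref{range} are those with $n-\nu\les2$, and those with $n-\nu=3$, $\nu\ges3$.

\subsection{Curves and surfaces}
For $\nu=n-1$, take $X=\PP^n$, $N=\cO(1)^{\oplus\nu}$, and the tangent bundle.

For $\nu=n-2$, take $X=Q_n$, $N=\cO(1)^{\oplus\nu}$, and a spinor bundle $V$. It is stable, of rank at least two. Its restrictions to smooth linear sections are sums of spinor bundles, and those of $Q_2$ are line bundles \cite{ot}. This shows also that the exception in Theorem \ref{A}(c) is necessary.

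\subsection{Threefolds}

\begin{theorem}\label{thm:cex}
For every $\nu\ges3$ there are a smooth projective variety $X$ of dimension $\nu+3$, satisfying {\rm(H1)} and $\Pic(X)\cong\ZZ$, an ample, globally generated $N$ of rank $\nu$, and a non-split $V$ of rank two which is trivial along the zero locus of the general section of $N$.
\end{theorem}

The idea is to start from two spinor bundles which become isomorphic along $Y_s$, and to pass to a variety on which one of them is projectively trivial.

Let $W=\CC^{2\nu+4}$, with a non-degenerate quadratic form. Let $\GG$ be the Grassmannian of its isotropic $\nu$-planes, and $U$ the tautological bundle. We have $\dim\GG=\nu(\nu+7)/2$ and $\Pic(\GG)=\ZZ\cdot\det U$. The bundle $N:=U^\vee$ is generated by $W$, and $s\in W$ vanishes at $x$ precisely when $s\in U_x^\perp$.

Let $\Sigma_\pm$ be the half-spin representations of ${\rm Spin}(W)$. The spinors annihilated by $U_x$ form the spin module of the four-dimensional quadratic space $U_x^\perp/U_x$. They define irreducible homogeneous sub-bundles $\cS_\pm\subset\Sigma_\pm\otimes\cO_\GG$ of rank two, with $\det\cS_\pm=\det U$, whose non-zero vectors are pure spinors. Clifford multiplication gives an isomorphism
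\begin{equation}\label{eq:cliff}
U^\perp/U\cong\mathcal Hom(\cS_-,\cS_+),
\end{equation}
under which the non-isotropic vectors act invertibly.

Let $\hat Z\subset\Sigma_-\oplus\Sigma_-$ be the union of the fibres of $\cS_-\oplus\cS_-$. It is the cone over a projective variety $Z\subset\PP(\Sigma_-\oplus\Sigma_-)$. Let $Z^\circ\subset Z$ be the open subset of linearly independent pairs. Since $\cS_-$ embeds $\GG$ into ${\rm Gr}(2,\Sigma_-)$, the variety $Z^\circ$ is the principal ${\rm PGL}_2$-bundle over $\GG$ of frames of $\cS_-$ up to scale. We keep the same names for the pull-backs of bundles from $\GG$. By construction,
\begin{equation}\label{eq:frame}
\cS_-\cong\cO(-1)^{\oplus2}\quad\text{on }Z^\circ.
\end{equation}
For $0\neq w\in W$, we put $\Phi_w:=\{x\in Z^\circ\mid w\in U_x\}$.

\begin{lemma}\label{lm:Z}
The following statements hold.
\begin{enumerate}
\item[\rm(i)] The cone $\hat Z$ is normal and Cohen--Macaulay.
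\item[\rm(ii)] The complement $Z\setminus Z^\circ$ has codimension $2\nu+1$, and $\Cl(Z)=\ZZ\cdot\cO(1)$.
\item[\rm(iii)] $\Gamma(Z^\circ,N)=W$.
\item[\rm(iv)] The set $\Phi_w$ has codimension $\nu+3$ if $w$ is isotropic, and is empty otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Kempf's theorem \cite[Theorem 0]{ke} states the following. Let $P$ be a parabolic subgroup of a connected reductive group $G$, and let $R$ be a completely reducible $P$-submodule of a $G$-module. Then $G\cdot R$ is normal and Cohen--Macaulay. We apply it to a fibre of $\cS_-\oplus\cS_-$.

(ii) We have $\dim\hat Z=\nu(\nu+7)/2+4$. The dependent pairs are of the form $(a\psi,b\psi)$, with $\psi$ a pure spinor, so they form a variety of dimension $(\nu+1)(\nu+2)/2+2$. The difference is $2\nu+1$.

Hence $\Cl(Z)=\Pic(Z^\circ)$. In the bundle of lines of $\cS_-\oplus\cS_-$, the complement of $Z^\circ$ is an irreducible divisor of class $\cO(2)\otimes\det U$. Since $\det U$ generates $\Pic(\GG)$, we obtain $\Pic(Z^\circ)=\ZZ\cdot\cO(1)$.

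(iii) The direct image of $\cO_{Z^\circ}$ on $\GG$ is
$$\bigoplus_{j\ges0}\bigl(\Sym^{2j}\cS_-\otimes(\det\cS_-)^{-j}\bigr)^{\oplus(2j+1)}.$$
The bundle $N\otimes\Sym^{2j}\cS_-\otimes(\det\cS_-)^{-j}$ is irreducible, and corresponds to the weight
$$(1,\underbrace{0,\dots,0}_{\nu-1},j,\pm j).$$
This weight is dominant only for $j=0$, so the claim follows from the Borel--Weil theorem.

(iv) The bundle of lines in $U$ has relative dimension $\nu-1$ over $\GG$. It maps equivariantly onto the quadric of isotropic lines, which has dimension $2\nu+2$. So the condition $w\in U_x$ has codimension $\nu+3$ in $\GG$, and hence in $Z^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cex}]
\emph{Step 1: the variety.} Let $c:=\dim Z-(\nu+3)$. We construct
$$Z=Z_0\supset Z_1\supset\dots\supset Z_c=:X,$$
where $Z_{i+1}$ is cut on $Z_i$ by a general hypersurface whose degree $d_i$ is large with respect to the previous choices. Put $Z_i^\circ:=Z_i\cap Z^\circ$. By the Bertini theorems, $Z_i$ is irreducible and normal, $Z_i^\circ$ is smooth, and $Z_i\setminus Z_i^\circ$ is empty or has codimension $2\nu+1$. The assumption $\nu\ges3$ means exactly that $\nu+3<2\nu+1$. Therefore \emph{$X$ is contained in $Z^\circ$}; in particular it is smooth.

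The homogeneous coordinate ring of $X$ is the quotient of that of $Z$ by a regular sequence. It is Cohen--Macaulay, so $H^1(X,\cO_X(j))=0$ for all $j$. By \cite[Theorem 1]{rs}, the class group of a normal projective variety of dimension at least four does not change on passing to a general member of an ample, base point free system. Hence $\Pic(X)=\ZZ\cdot\cO_X(1)$, and (H1) holds.

\smallskip\noindent\emph{Step 2: $\Gamma(X,N)=W$.} Let $\tilde N_i$ be the reflexive extension of $N$ from $Z_i^\circ$ to $Z_i$. Its restriction to $Z_{i+1}$ is reflexive, so it equals $\tilde N_{i+1}$. The Enriques--Severi--Zariski lemma \cite[Expos\'e XII]{sga} gives $H^t(Z_i,\tilde N_i(-d_i))=0$ for $t=0,1$ and $d_i\gg0$. Thus $\Gamma(\tilde N_i)=\Gamma(\tilde N_{i+1})$, and we conclude by Lemma \ref{lm:Z}(iii).

\smallskip\noindent\emph{Step 3: $N$ is ample on $X$.} We claim that $\dim(\Phi_w\cap Z_i)\les c-i$ for all $w$. For $i=0$ this is Lemma \ref{lm:Z}(iv). Containing a given irreducible variety of positive dimension imposes at least $d+1$ linear conditions on the hypersurfaces of degree $d$. The isotropic lines $[w]$ depend on $2\nu+2$ parameters. So, for $d_i\ges2\nu+2$, a general hypersurface contains no positive dimensional component of any $\Phi_w\cap Z_i$, and the claim follows by induction.

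In particular, the sets $\Phi_w\cap X$ are finite. They are the fibres of the morphism defined by $\cO(1)$ on $\PP(N_X)$. This morphism is therefore finite, and $N_X$ is ample.

\smallskip\noindent\emph{Step 4: the bundle.} Let $V:=\cS_+\otimes\cO_X(1)$. A general section of $N$ is a non-isotropic vector $s\in W$, by Step 2. Along $Y_s$ it lies in $U^\perp$, so \eqref{eq:cliff} and \eqref{eq:frame} give
$$V_{Y_s}\cong\cS_-(1)_{Y_s}\cong\cO_{Y_s}^{\oplus2}.$$

Suppose that $V$ splits. Its summands are trivial on $Y_s$, hence on $X$. Then $U^\perp/U\cong V^{\oplus2}$ is trivial on $X$, too. Choose $x\in X$ and $0\ne w\in U_x$. The zero locus of $w\in\Gamma(X,N)$ contains $x$, so it has an irreducible component $Y'$ through $x$ of dimension at least three. On $Y'$, with its reduced structure, $w$ defines a section of the trivial bundle $U^\perp/U$. This section vanishes at $x$, hence everywhere. Thus $Y'\subset\Phi_w\cap X$, which is a finite set. This contradiction shows that $V$ does not split.
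\end{proof}

This completes the proof of Theorem \ref{B}.

\begin{remark}
The same $V$ is trivial along the general zero locus of $N\oplus\cO_X(1)$, which is a surface. So, in Theorem \ref{A}(c), the assumption that $N$ is a sum of line bundles cannot be dropped, even if one knows that the summands of $V_{Y_s}$ extend to $X$.
\end{remark}


\begin{thebibliography}{99}

\bibitem{ba} P.~Bakhtary, \emph{Splitting criteria for vector bundles on higher dimensional varieties}, arXiv:0902.3472.

\bibitem{dps} J.-P.~Demailly, T.~Peternell, M.~Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. 3 (1994), 295--345.

\bibitem{ef} G.~Elencwajg, O.~Forster, \emph{Bounding cohomology groups of vector bundles on $\PP_n$}, Math. Ann. 246 (1980), 251--270.

\bibitem{gkp} D.~Greb, S.~Kebekus, T.~Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016), 536--570.

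\bibitem{sga} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{h1} M.~Halic, \emph{Vector bundles on projective varieties whose restrictions to ample subvarieties split}, arXiv:1401.4732.

\bibitem{h2} M.~Halic, \emph{Vector bundles on projective varieties which split along $q$-ample subvarieties}, arXiv:1410.1207.

\bibitem{h3} M.~Halic, \emph{Splitting criteria for vector bundles induced by restrictions to divisors}, Michigan Math. J. 67 (2018), 227--251.

\bibitem{ho} G.~Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. 14 (1964), 689--713.

\bibitem{hl} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{ke} G.~Kempf, \emph{On the collapsing of homogeneous bundles}, Invent. Math. 37 (1976), 229--239.

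\bibitem{lan} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004), 251--276.

\bibitem{laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{ot} G.~Ottaviani, \emph{Spinor bundles on quadrics}, Trans. Amer. Math. Soc. 307 (1988), 301--316.

\bibitem{rs} G.~V.~Ravindra, V.~Srinivas, \emph{The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. 15 (2006), 563--590.

\bibitem{si} C.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992), 5--95.

\bibitem{uy} K.~Uhlenbeck, S.-T.~Yau, \emph{On the existence of Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986), S257--S293.

\bibitem{vdv} A.~Van de Ven, \emph{On the $2$-connectedness of very ample divisors on a surface}, Duke Math. J. 46 (1979), 403--407.

\bibitem{vo} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

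\bibitem{yu} J.~Yu, \emph{A second Chern class splitting criterion for vector bundles on toric varieties}, arXiv:2612.09758.

\end{thebibliography}

\end{document}
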